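# Hiding in Any Noise: The Covert Capacity of Additive-Noise Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study covert communication over memoryless channels whose additive noise has an arbitrary density. For general noise, the constant in the square-root law has been known only through an upper bound based on the varentropy, which assumes that the receiver and the warden have the same noise. We determine this constant. Under a variational distance constraint and for every density of finite varentropy, it is given by the projection of the log-density onto a cone indexed by Lévy exponents. We also solve the problem for different noises under regularity conditions, and obtain the corresponding results for KL-divergence. The varentropy bound turns out to be loose in general: for generalized Gaussian noise, it is tight if and only if the shape parameter lies in $(0,1]\cup\{2\}$.

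## I. Introduction

In covert communication, Alice sends a message to Bob while a warden, Willie, tests whether she is transmitting at all. Over $n$ channel uses she can typically convey only $\mathcal O(\sqrt n)$ nats [1], [2], and the best constant in this *square-root law* is the *covert capacity*. It is known for discrete memoryless channels (DMCs) and Gaussian channels under KL-divergence [3], [4], and for binary-input DMCs [5] and Gaussian channels [6] under variational distance. Recent work has reached second-order terms [7] and broadcast models [8].

Much less is known when the noise is additive but not Gaussian. The closest work is that of Bouette, Luzzi, and Wang [9], [10], who let Bob and Willie have the same noise $W$, with density $q$. Under integrability conditions, they show that the capacity under a KL-divergence constraint $\delta$ is at most
$$\sqrt{2\delta\,\mathrm{Var}(\log q(W))}.\tag{1}$$
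They attain (1) when, among other conditions, the densities proportional to $q^{1-\gamma}$ are themselves channel outputs for all small $\gamma>0$. This covers exponential noise and generalized Gaussian noise of shape in $(0,1]\cup\{2\}$. To our knowledge, the capacity for general noise has remained open; see [11, Sec. 3.37] for a recent account. The present work differs from [9], [10] as follows.

1. We find the exact capacity under variational distance for *every* density of finite varentropy. No smoothness is required, and $o(\sqrt n)$ nats of key suffice (Theorem 1).
2. We allow Bob and Willie to have different noises (Theorem 2).
3. We find the exact capacity under KL-divergence for positive densities with smooth tails (Theorem 3).
4. We give a necessary and sufficient condition for the varentropy bound to be tight (Corollary 1).

Our method extends that of Zhang, Bloch, Bakshi, and Jaggi [6] for Gaussian noise. They use binary phase shift keying (BPSK) with amplitude of order $n^{-1/4}$, which makes Willie's log-likelihood ratio asymptotically normal and the variational distance exactly computable. Their converse, following [5], pairs a power detector with a low-power sub-code. We keep this architecture and add three ingredients.

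1. We view BPSK as a short step of a diffusion, and replace the diffusion by an arbitrary Lévy process. The monotonicity of Fisher information under convolution, an idea going back to Stam [12], then yields asymptotic normality without regularity assumptions.
2. We replace the power statistic $\sum_i Z_i^2$ by $\sum_i f(Z_i)$, where the mean of $f$ rises at least as fast as Bob's information for every input symbol.
3. We show by convex duality that the best Lévy process and the best $f$ give the same constant.

## II. Preliminaries and System Model

### A. Notation

Logarithms are natural, and $Q(\cdot)$ is the standard normal tail function. Variational distance (with values in $[0,1]$) and KL-divergence are denoted by $\mathbb V$ and $\mathbb D$. Vectors of length $n$ are in boldface, and $A$ denotes a constant that may change from line to line. We write $\widehat h(t)=\int e^{\mathrm itz}h(z)\,dz$, and likewise for measures. We set
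$$\kappa(x)\triangleq\max\{-1,\min\{x,1\}\},\qquad \lambda_\delta\triangleq2Q^{-1}\Big(\frac{1-\delta}2\Big).$$

Let $W$ have density $q$, and let $T\triangleq-\log q$. The *varentropy* of $q$ is $\mathrm{Var}\,T(W)$. Fix $t_0>0$ such that $\widehat q$ has no zero in $[-t_0,t_0]$. For $f,g\in L^2(q)$, let $\langle f,g\rangle\triangleq\mathrm{Cov}(f(W),g(W))$ and $\|f\|^2\triangleq\langle f,f\rangle$. The zero-mean elements of $L^2(q)$ form a Hilbert space $\mathcal H$. We further define
$$\Delta_xf\triangleq\mathbb Ef(x+W)-\mathbb Ef(W),\qquad \omega_f(x)\triangleq\mathbb E\big(f(x+W)-f(W)\big)^2,$$
$$\Sigma_f(\mathbf z)\triangleq\frac1{\sqrt n}\sum_{i=1}^n\big(f(z_i)-\mathbb Ef(W)\big).$$

For $k\ge0$ with $\mathbb E|W|^{2k}<\infty$, let $F(z)\triangleq(1+z^2)^{k/2}$, and let $\mathcal F_k$ be the set of Borel functions $f$ with $f/F$ bounded. We have
$$2^{-k/2}F(x)/F(z)\le F(x+z)\le2^{k/2}F(x)F(z).\tag2$$
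Translation is locally continuous in measure, so (2) and dominated convergence give, for $f\in\mathcal F_k$,
$$\omega_f(x)\le AF(x)^2,\qquad\lim_{x\to0}\omega_f(x)=0.\tag3$$

### B. Lévy Exponents

A *Lévy exponent* is a function
$$\psi(t)=\mathrm ibt-\frac{vt^2}2+\int\big(e^{\mathrm itx}-1-\mathrm it\kappa(x)\big)\,\nu(dx),$$
where $b\in\mathbb R$, $v\ge0$, and $\nu$ is a measure on $\mathbb R\setminus\{0\}$ with $\int\kappa^2d\nu<\infty$. Let $\pi$ be the finite measure that has mass $v$ at the origin and equals $\kappa^2\nu$ elsewhere. We use three classical facts [13, Secs. 7–8], [14, Thm. VII.2.9].

- **(L1)** The functions $e^\psi$ are exactly the characteristic functions of infinitely divisible laws, and $\psi$ determines $(b,v,\nu)$.
- **(L2)** A weak limit of infinitely divisible laws is infinitely divisible, and the exponents converge pointwise.
- **(L3)** If $\psi_j\to\psi$ pointwise, then $b_j\to b$ and $\pi_j\to\pi$ weakly.

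A finite measure $\mu$ defines the exponent $\psi_\mu(t)\triangleq\int(e^{\mathrm itx}-1)\,d\mu$, for which $b=\int\kappa\,d\mu$ and $\pi=\kappa^2\mu$.

**Definition 1 (Score).** A Lévy exponent $\psi$ is *admissible* if $\widehat{gq}=\psi\,\widehat q$ for some $g\in\mathcal H$. This $g$ is unique and is called the *score* of $\psi$. The convex cone of all scores is denoted by $\mathcal G$.

**Lemma 1.** *Let $h_j\to h$ in $L^1(\mathbb R)$, with $\widehat h_j=\psi_j\widehat q$ for Lévy exponents $\psi_j$. Along a subsequence, $\psi_j$ converges pointwise to a Lévy exponent $\psi$, and $\widehat h=\psi\,\widehat q$. In particular, $\mathcal G$ is closed in $\mathcal H$.*

*Proof:* On $[-t_0,t_0]$, $\psi_j$ converges uniformly to $\widehat h/\widehat q$, which is continuous and vanishes at $0$. Hence the laws with characteristic functions $e^{\psi_j}$ are tight. Extract a weakly convergent subsequence and apply (L2). For the last claim, $g_j\to g$ in $\mathcal H$ implies $g_jq\to gq$ in $L^1$. ∎

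### C. System Model

1) *Channel:* Bob and Willie observe $\mathbf Y=\mathbf X+\mathbf B$ and $\mathbf Z=\mathbf X+\mathbf W$. The noises are i.i.d. with densities $p$ and $q$, respectively. Inputs are unconstrained real numbers, and silence corresponds to $\mathbf X=\mathbf 0$.

2) *Code:* The message $U$ is uniform on $\{1,\dots,M\}$. An independent key $S$, uniform on $\{1,\dots,K\}$, is shared by Alice and Bob. Alice sends the codeword $\mathbf x_{US}$ of a fixed public codebook $\mathcal C$. Bob estimates $U$ from $(\mathbf Y,S)$, with average error probability $P_{\rm err}$. Our converses hold for any key distribution, and so also cover random codes.

3) *Covert capacity:* Let $Q_{\mathcal C}$ be the law of $\mathbf Z$ when Alice transmits. For $\delta\in(0,1)$, a throughput $r$ is achievable if some sequence of codes, with any key sizes, satisfies
$$\liminf_{n\to\infty}\frac{\log M}{\sqrt n}\ge r,\qquad P_{\rm err}\to0,\qquad\limsup_{n\to\infty}\mathbb V(Q_{\mathcal C},q^{\otimes n})\le\delta .$$
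The covert capacity $C(\delta)$ is the supremum of such $r$. For $\delta>0$, replacing $\mathbb V$ by $\mathbb D(Q_{\mathcal C}\|q^{\otimes n})$ defines $C_{\rm KL}(\delta)$.

## III. Achievability Scheme and Main Results

### A. Input Distributions

**Definition 2.** Let $\psi$ be admissible with score $g$. A family of input laws $\rho_\alpha$, with output densities $q_\alpha\triangleq\rho_\alpha*q$, *follows* $\psi$ if, as $\alpha\downarrow0$,
$$\frac{\widehat\rho_\alpha-1}\alpha\to\psi\ \text{ pointwise},\qquad\frac{\sqrt{q_\alpha}-\sqrt q}\alpha\to\frac{g\sqrt q}2\ \text{ in }L^2(\mathbb R).\tag4$$

We draw all $nMK$ code symbols independently from $\rho_\alpha$, with $\alpha=c/\sqrt n$ for a constant $c>0$. BPSK with amplitude $\sqrt{v\alpha}$ corresponds to $\psi(t)=-vt^2/2$. The sparse signaling used for DMCs corresponds to $\psi_\mu$. A general exponent combines both with a constant offset.

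### B. Main Results

**Theorem 1 (Identical noises).** *Let $p=q$ have finite varentropy. Then*
$$C(\delta)=\lambda_\delta\,\Gamma_0,\qquad\Gamma_0\triangleq\max\{\langle g,T\rangle:\ g\in\mathcal G,\ \|g\|\le1\}.$$
*The capacity is achievable with $\log K=o(\sqrt n)$.*

Thus $\Gamma_0$ is the norm of the projection of $T-\mathbb ET(W)$ onto $\mathcal G$, whereas (1) involves the norm of $T$ itself.

For different noises, define
$$d(x)\triangleq\mathbb D\big(p(\cdot-x)\,\|\,p\big),\qquad J\triangleq\sup_{s\in C_c^\infty}\big(2\,\mathbb Es'(B)-\mathbb Es(B)^2\big).$$
The quantity $J$ is the Fisher information of $p$ [15, Ch. 4]. With $0\cdot\infty=0$, let
$$R(\psi)\triangleq\frac{vJ}2+\int d(x)\,\nu(dx),\qquad\Gamma\triangleq\sup\{R(\psi):\ \psi\text{ admissible},\ \|g\|\le1\}.$$
The two terms of $R$ are familiar from capacity per unit cost [16]. The converse uses two conditions.

- **(A1)** $J<\infty$, $d$ is finite and continuous, and $d(x)=Jx^2/2+o(x^2)$ as $x\to0$.
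- **(A2)** For some $k>0$, $d(x)=\mathcal O(|x|^k)$ as $|x|\to\infty$, and $\mathbb E|W|^{2k}<\infty$.

Gaussian, Laplace, logistic, and Student densities $p$ satisfy (A1). Only a moment is required of $q$.

**Theorem 2 (Different noises).** *For all densities $p$ and $q$, $C(\delta)\ge\lambda_\delta\Gamma$. Under (A1) and (A2), $C(\delta)=\lambda_\delta\Gamma<\infty$, and*
$$\Gamma=\inf\{\|f\|:\ f\in\mathcal F_k,\ \Delta_xf\ge d(x)\text{ for all }x\}.\tag5$$

For Gaussian noises with variances $\sigma_b^2$ and $\sigma_w^2$, the choices $\psi\propto-t^2$ and $f(z)=z^2/(2\sigma_b^2)$ both give $\sigma_w^2/(\sqrt2\sigma_b^2)$. This recovers the discrete-time result of [6]. The following consequences are proved in Appendix B.

**Corollary 1 (Varentropy bound).** *In Theorem 1, $\Gamma_0\le\|T\|$. Equality holds if and only if, for some Lévy exponent $\psi$,*
$$\mathbb E\big[(T(W)-\mathbb ET(W))\,e^{\mathrm itW}\big]=\psi(t)\,\widehat q(t)\quad\text{for all }t.\tag6$$
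*For $q\propto e^{-|z|^\beta}$, equality holds if and only if $\beta\in(0,1]\cup\{2\}$. For gamma noise of shape $a$, it holds if and only if $a\le1$.*

**Corollary 2 (Bounded noise).** *Let $q$ be even with bounded support. Set $J_2\triangleq\|q''/q\|^2$ if the distributional derivative $q''$ equals $gq$ for some $g\in\mathcal H$, and $J_2\triangleq\infty$ otherwise. Under (A1) and (A2), $C(\delta)=\lambda_\delta J/\sqrt{J_2}$. If instead $p=q\propto\cos^az$ on $(-\pi/2,\pi/2)$, then*
$$C(\delta)=\lambda_\delta\,\frac{\sqrt{a(a-3)/2}}{a-1}\quad(a>3),\qquad C(\delta)=0\quad(0\le a\le3).$$
*In both cases, $C_{\rm KL}(\delta)=0$.*

**Corollary 3 (Impulsive noise).** *If $p$ is Gaussian and $q$ is a Student density with $a$ degrees of freedom, then $C(\delta)<\infty$ if and only if $a>4$.*

In particular, the order of the moment in (A2) cannot be lowered.

## IV. Proof of Achievability

### A. Analysis of Covertness

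**Lemma 2.** *If $\psi$ is admissible, the laws with $\widehat\rho_\alpha=e^{\alpha\psi}$ follow $\psi$.*

*Proof:* The first limit in (4) is clear. Let $h=gq$. Comparing Fourier transforms gives
$$q_\alpha=q+\int_0^\alpha\rho_u*h\,du.\tag7$$
Since $\rho_u$ converges weakly to the point mass at $0$ as $u\downarrow0$, it follows that $(q_\alpha-q)/\alpha\to h$ in $L^1$.

By (7) and Fubini's theorem, we may choose versions such that, for almost every $z$, the map $u\mapsto q_u(z)$ is absolutely continuous with derivative $(\rho_u*h)(z)$. The Cauchy–Schwarz inequality gives
$$(\rho_u*h)^2\le q_u\cdot\big(\rho_u*(g^2q)\big).$$
Differentiating $\sqrt{q_u+\epsilon}$ in $u$ and letting $\epsilon\downarrow0$, we obtain
$$|\sqrt{q_\alpha}-\sqrt q|\le\frac12\int_0^\alpha\sqrt{\rho_u*(g^2q)}\,du .$$
By Minkowski's inequality, $\chi_\alpha\triangleq(\sqrt{q_\alpha}-\sqrt q)/\alpha$ has $L^2$ norm at most $\|g\|/2$.

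On $\{q>0\}$, $\chi_\alpha=(q_\alpha-q)/[\alpha(\sqrt{q_\alpha}+\sqrt q)]$ converges locally in measure to $g\sqrt q/2$, whose norm is exactly $\|g\|/2$. By Fatou's lemma, the norm of $\chi_\alpha$ on $\{q>0\}$ tends to $\|g\|/2$, so its norm on $\{q=0\}$ tends to zero. Convergence in measure together with convergence of norms gives convergence in $L^2$. ∎

In the rest of this section, $\rho_\alpha$ is any family that follows $\psi$, and $\alpha=c/\sqrt n$. Let $\Lambda_n\triangleq\sum_i\log\frac{q_\alpha(z_i)}{q(z_i)}$.

**Lemma 3.** *The sequence $q_\alpha^{\otimes n}$ is contiguous to $q^{\otimes n}$, and*
$$\mathbb V(q_\alpha^{\otimes n},q^{\otimes n})\to1-2Q(c\|g\|/2).$$

*Proof:* The second limit in (4) is differentiability in quadratic mean. By Le Cam's expansion [17, Lemma 25.14], under $q^{\otimes n}$, $\Lambda_n$ converges in law to $\mathcal N(-s^2/2,s^2)$ with $s=c\|g\|$. This implies contiguity [17, Example 6.5]. The variational distance equals $\mathbb E[1-e^{\Lambda_n}]^+$ under $q^{\otimes n}$. The integrand is a bounded continuous function of $\Lambda_n$, and its mean under the limit law is $1-2Q(s/2)$. ∎

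Let $\mathbf X\sim\rho_\alpha^{\otimes n}$, and let $\iota_n\triangleq\sum_i\log\frac{q(W_i)}{q_\alpha(Z_i)}$ be Willie's information density. The resolvability bound [18], [19] states that
$$\mathbb E\,\mathbb V(Q_{\mathcal C},q_\alpha^{\otimes n})\le\mathbb P\big(\iota_n>\log(MK)-n^{1/4}\big)+\tfrac12e^{-n^{1/4}/2}.\tag8$$
As $\iota_n$ is almost surely finite, the right side vanishes if $K$ grows fast enough. The next lemma quantifies how fast.

**Lemma 4.** *If $q$ has finite varentropy, then $\iota_n/\sqrt n\to c\langle g,T\rangle$ in probability.*

*Proof:* By contiguity, with probability tending to one all $q(Z_i)$ are positive. In that case
$$\iota_n/\sqrt n=\Sigma_T(\mathbf Z)-\Sigma_T(\mathbf W)-\Lambda_n(\mathbf Z)/\sqrt n .$$
The last term tends to zero in probability, again by contiguity.

Let $f$ be bounded. By (4), $(q_\alpha-q)/\alpha\to gq$ in $L^1$, so the mean of $\Sigma_f(\mathbf Z)-\Sigma_f(\mathbf W)$ tends to $c\langle g,f\rangle$. Its variance is at most $\mathbb E\omega_f(X_1)$, which tends to zero by (3).

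We can therefore choose bounded $f_n$ with $\|T-f_n\|\to0$ so slowly that $\Sigma_{f_n}(\mathbf Z)-\Sigma_{f_n}(\mathbf W)\to c\langle g,T\rangle$ in probability. The remainder $\Sigma_{T-f_n}(\mathbf W)$ has mean zero and vanishing variance. By contiguity, $\Sigma_{T-f_n}(\mathbf Z)$ also tends to zero in probability. ∎

### B. Analysis of Reliability

Suppose that $\int e^{\xi(x,y)}\rho_\alpha(dx)\le1$ for almost every output $y$. Bob looks for the unique codeword with the given key whose total metric $\sum_i\xi(x_i,Y_i)$ exceeds $\log M+n^{1/4}$. Markov's inequality and the union bound give
$$\mathbb EP_{\rm err}\le\mathbb P\Big(\sum_i\xi(X_i,Y_i)\le\log M+n^{1/4}\Big)+e^{-n^{1/4}}.\tag9$$

**Lemma 5.** *For every density $p$ and every $r<cR(\psi)$, there is a decoder with $\mathbb EP_{\rm err}\to0$ when $\log M\le r\sqrt n$.*

*Proof:* Fix $s\in C_c^\infty$, $L>0$, and $a\in(0,1)$ with $\nu(\{\pm a\})=0$. For $|x|\le a$, let $\ell(x,y)=xs(y)$. For $|x|>a$, let $\ell(x,y)$ be $\log\frac{p(y-x)}{p(y)}$ clipped to $[-L,L]$, with value $0$ if both densities vanish. Set
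$$G(y)\triangleq\int\big(e^{\ell(x,y)}-1\big)\rho_\alpha(dx),\qquad\xi(x,y)\triangleq\ell(x,y)-G(y).$$
Since $(1+G)e^{-G}\le1$, inequality (9) applies.

By (4) and (L3), $\int\kappa\,d\rho_\alpha=\mathcal O(\alpha)$, and $\kappa^2\rho_\alpha/\alpha\to\pi$ weakly. Uniformly in $y$, we have $|\ell|\le A|\kappa(x)|$ and $e^\ell-1=\kappa(x)s(y)+\mathcal O(\kappa(x)^2)$. Hence $\sup|G|=\mathcal O(\alpha)$ and $\mathbb E\xi(X_1,Y_1)^2=\mathcal O(\alpha)$. Since $\rho_\alpha*p\to p$ in $L^1$, we also have $\mathbb EG(Y_1)=\mathbb EG(B)+o(\alpha)$. Therefore $\mathbb E\xi(X_1,Y_1)=\int\varphi\,d\rho_\alpha+o(\alpha)$, where
$$\varphi(x)\triangleq\mathbb E\ell(x,x+B)-\mathbb E\big[e^{\ell(x,B)}-1\big].$$

For $|x|\le a$, a Taylor expansion gives
$$\varphi(x)=x^2\big(\mathbb Es'(B)-\tfrac12\mathbb Es(B)^2\big)+\mathcal O(|x|^3),$$
with a constant that depends only on $s$. For $|x|>a$,
$$\varphi(x)=\int\max_{|l|\le L}\big[p(y-x)\,l-p(y)(e^l-1)\big]\,dy .$$
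The integrand is nonnegative and $L$-Lipschitz in $p(y-x)$. Thus this expression is bounded and continuous in $x$, and it increases to $d(x)$ as $L\to\infty$.

It follows that $\varphi/\kappa^2$ extends to a bounded function that is continuous except at $\pm a$. By weak convergence and Chebyshev's inequality,
$$\frac1{\sqrt n}\sum_i\xi(X_i,Y_i)\to c\Big[v\big(\mathbb Es'(B)-\tfrac12\mathbb Es(B)^2\big)+\int\varphi\,d\nu\Big]$$
in probability. Choosing $s$ nearly optimal, then $a$ small and $L$ large, makes the limit exceed $r$. ∎

We now take $c=\lambda_\delta$, $\|g\|\le1$, and the family of Lemma 2. Lemma 3 gives $\lim\mathbb V(q_\alpha^{\otimes n},q^{\otimes n})\le\delta$. Whenever the right sides of (8) and (9) vanish, some fixed codebook has $P_{\rm err}+\mathbb V(Q_{\mathcal C},q_\alpha^{\otimes n})\to0$, and it is covert by the triangle inequality. With Lemma 5, this proves $C(\delta)\ge\lambda_\delta\Gamma$.

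For Theorem 1, we may assume $\Gamma_0>0$. Let $g$ attain $\Gamma_0$, and take $\xi(x,y)=\log\frac{q(y-x)}{q_\alpha(y)}$. The sum in (9) then has the law of $\iota_n$. By Lemma 4, there is a sequence $\eta_n\to0$ with $\eta_n\ge n^{-1/4}$ such that $|\iota_n/\sqrt n-\lambda_\delta\Gamma_0|<\eta_n$ with probability tending to one. Up to rounding, the choices $\log M=(\lambda_\delta\Gamma_0-2\eta_n)\sqrt n$ and $\log K=4\eta_n\sqrt n$ make both (8) and (9) vanish.

## V. Converse

### A. A Generalized Power Detector

For a given code, we compare Willie's observation $\mathbf Z=\mathbf X+\mathbf W$ with the noise $\mathbf W$ that it contains.

**Lemma 6.** *Let $r>0$, and let $\Phi_n:\mathbb R^n\to(-\infty,\infty]$. Suppose that $\Phi_n(\mathbf W)$ converges in law to $\mathcal N(0,\sigma^2)$, and that $\mathbb P(\Phi_n(\mathbf Z)\ge\Phi_n(\mathbf W)+r)\to1$. Then*
$$\liminf\mathbb V(Q_{\mathcal C},q^{\otimes n})\ge1-2Q\Big(\frac r{2\sigma}\Big),\qquad\liminf\mathbb D(Q_{\mathcal C}\|q^{\otimes n})\ge\frac{r^2}{2\sigma^2}.$$

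*Proof:* For the first bound, use the test $\{\Phi_n>r/2\}$. Each of its error probabilities is at most $Q(r/2\sigma)+o(1)$.

For the second, fix $\theta>0$, let $\phi(y)$ be $\theta y$ clipped to $[-L,L]$, and let $N\sim\mathcal N(0,\sigma^2)$. Apply the Donsker–Varadhan inequality to $\phi(\Phi_n)$. Since $\phi$ is bounded, continuous, and nondecreasing, the lower limit of the divergence is at least $\mathbb E\phi(N+r)-\log\mathbb Ee^{\phi(N)}$. As $L\to\infty$, this tends to $\theta r-\theta^2\sigma^2/2$. Now optimize over $\theta$. ∎

Under the hypotheses of Lemma 6, covertness therefore forces $r\le\lambda_\delta\sigma$ for variational distance, and $r\le\sqrt{2\delta}\,\sigma$ for KL-divergence.

**Lemma 7.** *Let $k\ge0$ and $\mathbb E|W|^{2k}<\infty$.*

*(a) Some $f_*\in\mathcal F_k$ satisfies $\Delta_xf_*\ge\kappa(x)^2F(x)$ for all $x$.*

*(b) Let $f\in\mathcal F_k$ satisfy $\Delta_xf\ge e(x)+\epsilon\kappa(x)^2F(x)$ for all $x$, for some function $e$ and some $\epsilon>0$. Let $\eta>0$ and $\eta_n\to0$. Uniformly over all $\mathbf x$ with $\max_iF(x_i)\le\eta_n\sqrt n$,*
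$$\mathbb P\Big(\Sigma_f(\mathbf x+\mathbf W)-\Sigma_f(\mathbf W)<\frac1{\sqrt n}\sum_ie(x_i)-\eta\Big)\to0 .$$

*Proof:* (a) Consider the bounded functions
$$u_1(z)\triangleq\mathrm{Im}\,\frac{e^{\mathrm it_0z}}{\widehat q(t_0)},\qquad u_2(z)\triangleq-\frac1{t_0}\,\mathrm{Re}\int_0^{t_0}\frac{e^{\mathrm itz}}{\widehat q(t)}\,dt .$$
They satisfy $\Delta_xu_1=\sin(t_0x)$ and $\Delta_xu_2=1-\frac{\sin(t_0x)}{t_0x}\ge c_0\kappa(x)^2$ for some $c_0>0$.

Since $|F'|+|F''|\le AF$, we have $\Delta_xF=x\,\mathbb EF'(W)+\mathcal O(x^2)$ for $|x|\le1$. By (2), $\Delta_xF\ge c_1F(x)-\mathbb EF(W)$ for some $c_1>0$ and all $x$. Hence $f_0\triangleq F-t_0^{-1}\mathbb EF'(W)\,u_1$ satisfies $\Delta_xf_0\ge c_1\kappa^2F-A\kappa^2$ everywhere. Take $f_*=(f_0+Au_2/c_0)/c_1$.

(b) By (3), for each $\theta>0$ there is $A_\theta$ with $\omega_f\le\theta+A_\theta\kappa^2F^2$. Let $E=\sum_i\kappa(x_i)^2F(x_i)$. The sum $\sum_i[f(x_i+W_i)-f(W_i)]$ has mean at least $\sum_ie(x_i)+\epsilon E$ and variance at most $\theta n+A_\theta\eta_n\sqrt nE$. By Chebyshev's inequality, the probability is at most
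$$\frac{\theta n+A_\theta\eta_n\sqrt nE}{(\eta\sqrt n+\epsilon E)^2}\le\frac\theta{\eta^2}+\frac{A_\theta\eta_n}{4\epsilon\eta}.$$
Let $n\to\infty$ and then $\theta\to0$. ∎

### B. Converse for Theorem 1

Let $\mathcal N$ be the convex cone of bounded Borel functions $w$ with $\Delta_xw\le0$ for all $x$. No input can raise the mean of such a function, so Willie loses no signal by subtracting it from his statistic.

**Lemma 8.** $\inf_{w\in\mathcal N}\|T-w\|\le\Gamma_0$.

*Proof:* Let $\mathcal N^\circ\triangleq\{g\in\mathcal H:\langle g,w\rangle\le0\text{ for all }w\in\mathcal N\}$. By the projection theorem for convex cones, the infimum equals $\max\{\langle g,T\rangle:g\in\mathcal N^\circ,\|g\|\le1\}$. It thus suffices to show that $\mathcal N^\circ\subseteq\mathcal G$.

Let $g\in\mathcal N^\circ$. Then $gq$ lies in the $L^1$-closure of the convex cone generated by the functions $q(\cdot-x)-q$. Otherwise, the Hahn–Banach theorem would give a bounded $w$ with $\Delta_xw\le0$ for all $x$ and $\langle g,w\rangle>0$. Each element of that cone has Fourier transform $\psi_\mu\widehat q$ for a finite measure $\mu$. Lemma 1 now shows that $g\in\mathcal G$. ∎

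Consider codes that achieve a throughput $r>0$. Since $p=q$, we may let Bob observe $\mathbf Z$. Define
$$\jmath_n\triangleq\sum_i\log\frac{q(W_i)}{q(Z_i)}=\sqrt n\big(\Sigma_T(\mathbf Z)-\Sigma_T(\mathbf W)\big)\in(-\infty,\infty].$$
We argue as in [20]. On the event $\{\jmath_n\le\log M-n^{1/4}\}$, the conditional density of $\mathbf Z$ given the codeword is at most $Me^{-n^{1/4}}q^{\otimes n}$. The decoding regions are disjoint for each key, so this event has probability at most $P_{\rm err}+e^{-n^{1/4}}$.

Fix $\epsilon,\eta>0$ with $2\eta<r$. Choose $w\in\mathcal N$ with $\|T-w\|\le\Gamma_0+\epsilon$, and take $f_*$ from Lemma 7 with $k=0$. Lemma 7(b) applies to $f=\epsilon f_*-w$ with $e=0$, and it covers all codewords because $F\equiv1$. Together with the bound on $\jmath_n$, it gives
$$\Sigma_{T+f}(\mathbf Z)\ge\Sigma_{T+f}(\mathbf W)+r-2\eta$$
with probability tending to one. By the central limit theorem, Lemma 6 applies with $\sigma=\|T+f\|\le\Gamma_0+\epsilon+\epsilon\|f_*\|$. Letting $\epsilon,\eta\to0$ yields $r\le\lambda_\delta\Gamma_0$, which completes the proof of Theorem 1.

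### C. Converse for Theorem 2

Consider codes that achieve $r>0$, and fix $r'\in(0,r)$. We first show that the low-cost sub-code
$$\mathcal E\triangleq\Big\{(U,S):\sum_id(X_i)\le r'\sqrt n\Big\}$$
has probability $\theta_n\to0$. Conditioned on $\mathcal E$, the entropy of $U$ given $S$ is at least $\log(\theta_nM)$, and the error probability is at most $P_{\rm err}/\theta_n$. The conditional mutual information between $U$ and $\mathbf Y$ given $S$ is at most $r'\sqrt n$, as is seen by using $p^{\otimes n}$ as a reference law. Fano's inequality gives
$$(1-P_{\rm err}/\theta_n)\log M\le r'\sqrt n+\log(2/\theta_n).$$
This is impossible along any subsequence on which $\theta_n$ is bounded away from zero.

Let $f_1$ be feasible in (5), and set $f=f_1+\epsilon f_*$. Since $\mathbb EF(W)^2<\infty$, there is a sequence $\zeta_n\downarrow0$ with $n\,\mathbb P(F(W)>\zeta_n\sqrt n)\to0$. Willie uses the statistic
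$$\Phi_n(\mathbf z)\triangleq\begin{cases}\Sigma_f(\mathbf z),&\text{if }\max_iF(z_i)\le\zeta_n\sqrt n,\\+\infty,&\text{otherwise.}\end{cases}$$
With probability tending to one, $\Phi_n(\mathbf W)=\Sigma_f(\mathbf W)$. We distinguish two kinds of codewords outside $\mathcal E$.

- Suppose that $F(x_i)>\sqrt{\zeta_nn}$ for some $i$. By (2), $\Phi_n(\mathbf Z)=\infty$ whenever $F(W_i)\le2^{-k/2}\zeta_n^{-1/2}$. The probability of this event tends to one.
- Otherwise, Lemma 7(b) with $e=d$ and $\eta_n=\sqrt{\zeta_n}$ gives $\Phi_n(\mathbf Z)\ge\Sigma_f(\mathbf W)+r'-\eta$ with probability tending to one.

Both limits are uniform in the codeword, so Lemma 6 applies with $\sigma=\|f\|$. Letting $\epsilon,\eta\to0$ and $r'\uparrow r$, we obtain
$$C(\delta)\le\lambda_\delta\|f_1\|\quad\text{for every feasible }f_1.\tag{10}$$
By (A1) and (A2), $d\le A\kappa^2F$, so $Af_*$ is feasible. Hence $C(\delta)$ is finite, and so is $\Gamma$ by achievability. The following lemma, proved in Appendix A, closes the gap.

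**Lemma 9.** *Under (A1) and (A2), for every $\gamma>\Gamma$ there is a feasible $f$ in (5) with $\|f\|<\gamma$.*

Combining achievability, (10), and Lemma 9 gives $\lambda_\delta\Gamma\le C(\delta)\le\lambda_\delta\inf\|f\|\le\lambda_\delta\Gamma$. This proves Theorem 2.

## VI. Extension to KL-divergence Metric

Corollary 2 shows that the two metrics can behave very differently when $q$ vanishes on an interval. The following condition makes them agree.

- **(A3)** The density $q$ is bounded, is bounded away from zero on compact sets, and has finite varentropy. For some $z_0\ge0$, it is twice continuously differentiable on $\{|z|>z_0\}$, and
$$\int_{|z|>z_0+1}H^2q\,dz<\infty,\qquad H(z)\triangleq\sup_{|x|\le1}\frac{|q'(z+x)|+|q''(z+x)|}{q(z)}.$$

All generalized Gaussian, logistic, and Student densities satisfy (A3), as do finite Gaussian mixtures.

**Theorem 3.** *Let $\Gamma_*=\Gamma_0$ under the hypotheses of Theorem 1, and let $\Gamma_*=\Gamma$ under (A1) and (A2). Then $C_{\rm KL}(\delta)\le\sqrt{2\delta}\,\Gamma_*$, with equality if (A3) holds.*

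By Corollary 1, the bound (1) is therefore strictly loose for generalized Gaussian noise of every shape $\beta>1$ other than $2$.

*Proof:* The upper bound follows from Section V by using the second conclusion of Lemma 6. For achievability, let $\psi$ be admissible with score $g$.

*1) Input distribution:* Let $\mu$ be the restriction of $\nu$ to $\{|x|>1/2\}$, with total mass $|\mu|$. Set $\psi_0=\psi-\psi_\mu$, and let $\rho^0_\alpha$ have characteristic function $e^{\alpha\psi_0}$. By (L3), $\rho_\alpha^0(|x|>1)=o(\alpha)$. Move this mass to the origin, and call the resulting law $\tau_\alpha$. Again by (L3), its first two moments are $\mathcal O(\alpha)$. We use
$$\rho_\alpha\triangleq(1-\alpha|\mu|)\,\tau_\alpha+\alpha\mu,$$
which satisfies the first limit in (4).

*2) Divergence:* Let $g_1=(\mu*q)/q-|\mu|$, $g_0=g-g_1$, and $u^0_\alpha=(\tau_\alpha*q)/q-1$. Then
$$u_\alpha\triangleq q_\alpha/q-1=(1-\alpha|\mu|)\,u_\alpha^0+\alpha g_1 .$$
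The function $g_0q$ has Fourier transform $\psi_0\widehat q$, and it lies in $L^1\cap L^2(\mathbb R)$ because $q$ is bounded. Identity (7) for $\psi_0$ therefore gives $qu_\alpha^0/\alpha\to g_0q$ in $L^2(\mathbb R)$. Here the mass that was moved contributes only $o(1)$.

On $[-z_0-1,z_0+1]$, $q$ is bounded below, so $u_\alpha^0/\alpha\to g_0$ in $L^2(q)$ there. Outside this interval, Taylor's theorem gives $|u^0_\alpha|\le A\alpha H$, and the same convergence follows by domination. Thus $g_0$ and $g_1$ lie in $L^2(q)$, and $u_\alpha/\alpha\to g$ in $L^2(q)$.

For $u\ge-1$, we have $|\sqrt{1+u}-1|\le|u|$ and $0\le(1+u)\log(1+u)-u\le u^2$. The generalized dominated convergence theorem gives the second limit in (4), and also
$$\mathbb D(q_\alpha\|q)/\alpha^2\to\|g\|^2/2 .$$

*3) Fixed codebook:* Take $\|g\|\le1$ and $\alpha=c/\sqrt n$ with $c<\sqrt{2\delta}$. Since $\mathbb EQ_{\mathcal C}=q_\alpha^{\otimes n}$, the KL resolvability bound [18] gives
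$$\mathbb E\,\mathbb D(Q_{\mathcal C}\|q^{\otimes n})\le n\mathbb D(q_\alpha\|q)+\mathbb E\log\big(1+e^{\iota_n}/(MK)\big).$$
As $T$ and $u_\alpha$ lie in $L^2(q)$, $\iota_n$ is integrable. The last term is therefore at most $1/n$ for large enough $K$.

By Markov's inequality, the divergence is at most $\delta$ with probability bounded away from zero. By (9) and Lemma 4, or by Lemma 5, $\mathbb EP_{\rm err}\to0$ at every throughput below $c\langle g,T\rangle$ or $cR(\psi)$, respectively. Some codebook thus meets both requirements. Letting $c\uparrow\sqrt{2\delta}$ and optimizing over $\psi$ completes the proof. ∎

## VII. Conclusion

We have determined the covert capacity of additive-noise channels by matching an infinitely divisible input to a detector that sums a single function of the observations. BPSK and the power detector are the Gaussian instance of this pair.

Three questions remain. Under KL-divergence, we prove only the upper bound when (A3) fails. We do not treat identical noises of infinite varentropy in general. For different noises, we have not determined the smallest key that achieves capacity.

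## Appendix A: Proof of Lemma 9

We work in the Banach space $\mathcal B\triangleq L^1(F(z)\,dz)$, whose dual is $\mathcal F_k$ modulo null sets. For a finitely supported measure $\mu$, let $h_\mu\triangleq\int(q(\cdot-x)-q)\,\mu(dx)$.

**Claim 1.** *If $h_{\mu_j}\to gq$ in $\mathcal B$ with $g\in\mathcal H$, then $g$ is the score of some $\psi$, and $\int d(x)\,\mu_j(dx)\to R(\psi)$ along a subsequence.*

*Proof:* By Lemma 1 and (L3), along a subsequence $\psi_{\mu_j}\to\psi$, the drifts $b_j=\int\kappa\,d\mu_j$ are bounded, and $\pi_j=\kappa^2\mu_j\to\pi$ weakly. By (A1) and (A2), $d/\kappa^2$ extends to a continuous function bounded by $AF$, whose integral against $\pi$ is $R(\psi)$. It remains to prove that
$$\lim_{N\to\infty}\sup_j\int_{|x|\ge4N}F\,d\mu_j=0.\tag{11}$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $N\ge1$, let $G_N(z)=F(z)\chi(z/N)$. Then
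$$|G_N|+|G_N'|+|G_N''|\le AF\,\mathbf 1\{|z|\ge N\},$$
with $A$ independent of $N$. Let $\epsilon_N=\mathbb E[F(W)\mathbf 1\{|W|\ge N-1\}]$, which tends to zero. Using Taylor's theorem for $|x|\le1$, and $\mathbb EG_N(W)+|\mathbb EG_N'(W)|\le A\epsilon_N$ for $|x|>1$, we get
$$\Delta_xG_N\ge\kappa(x)\,\mathbb EG_N'(W)-A\epsilon_N\kappa(x)^2+\mathbf 1\{|x|>1\}\,\mathbb EG_N(x+W).$$
If $\mathbb P(|W|\le N)\ge1/2$ and $|x|\ge4N$, the last term is at least $\frac12(3/4)^kF(x)$. Integrating against $\mu_j$ yields
$$\tfrac12\big(\tfrac34\big)^k\int_{|x|\ge4N}F\,d\mu_j\le\int_{|z|\ge N}F\,|h_{\mu_j}|\,dz+A\epsilon_N\big(|b_j|+\pi_j(\mathbb R)\big).$$
Since $h_{\mu_j}$ converges in $\mathcal B$, the right side vanishes uniformly in $j$. This proves (11). ∎

Let $\mathcal K$ be the closure in $\mathcal B\times\mathbb R$ of the convex cone $\{(h_\mu,t):t\le\int d(x)\,\mu(dx)\}$. Let
$$\mathcal L\triangleq\{(gq,1):g\in\mathcal H,\ \|g\|\le1/\gamma\}.$$
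Because $\mathbb EF(W)^2<\infty$, the map $g\mapsto gq$ is bounded from $\mathcal H$ to $\mathcal B$. Hence $\mathcal L$ is convex and weakly compact.

If a point $(gq,1)$ belonged to both sets, Claim 1 would give $1\le R(\psi)\le\Gamma\|g\|\le\Gamma/\gamma<1$. The sets are therefore disjoint and can be strictly separated. That is, there are $f\in\mathcal F_k$ and $\beta\in\mathbb R$ such that $\beta t-\int fh$ is nonpositive on $\mathcal K$ and positive on $\mathcal L$.

The point $(0,1)\in\mathcal L$ shows that $\beta>0$, and we normalize $\beta=1$. Point masses $\mu$ then give $\Delta_xf\ge d(x)$, and positivity on $\mathcal L$ gives $\|f\|<\gamma$. ∎

## Appendix B: Proofs of the Corollaries

**Corollary 1.** Projection onto a closed convex cone preserves the norm only for elements of the cone. Thus $\Gamma_0=\|T\|$ if and only if $T-\mathbb ET(W)\in\mathcal G$, which is (6).

For $q\propto e^{-|z|^\beta}$, we have $(T-\mathbb ET(W))\,q=-(zq)'/\beta$. Hence (6) reads
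$$t\,\widehat q\,'(t)=\beta\,\psi(t)\,\widehat q(t).$$
For $\beta=2$, this holds with $\psi\propto-t^2$.

For $\beta\le1$, $q$ is self-decomposable [21]. That is, $\widehat q$ has no zeros and $\widehat q(t)/\widehat q(st)$ is a characteristic function for each $s\in(0,1)$. The Lévy exponents $[\widehat q(t)/\widehat q(st)-1]/(1-s)$ converge to the continuous function $t\,\widehat q\,'(t)/\widehat q(t)$ as $s\uparrow1$. By Lévy's continuity theorem and (L2), the limit is a Lévy exponent. These are the cases already shown to be tight in [9].

Conversely, suppose that (6) holds. Solving the differential equation gives, for $\eta\in(0,1)$,
$$\widehat q(t)=\widehat q(\eta t)\exp\Big(\beta\int_\eta^1\psi(st)\,\frac{ds}s\Big).$$
The exponential is an infinitely divisible characteristic function. Letting $\eta\downarrow0$ shows that $q$ is infinitely divisible. An infinitely divisible law with $\mathbb Ee^{\theta|W|\log|W|}<\infty$ for all $\theta>0$ is Gaussian [13, Thm. 26.1]. This excludes every $\beta>1$ other than $2$.

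For gamma noise, $T(z)=z-(a-1)\log z+\text{const}$ and $\widehat q(t)=(1-\mathrm it)^{-a}$. Condition (6) forces
$$\psi(t)=\frac{a\,\mathrm it}{1-\mathrm it}+(a-1)\log(1-\mathrm it)=\int_0^\infty(e^{\mathrm itx}-1)\Big(a-\frac{a-1}x\Big)e^{-x}\,dx .$$
If $a\le1$, the density in the integral is nonnegative, and $\psi$ is a Lévy exponent. If $a>1$, the density is negative near $0$. Were $\psi$ a Lévy exponent, moving the negative part to the left side would contradict the uniqueness in (L1). ∎

**Corollary 2.** Let $z_+$ be the right endpoint of the support of $q$, and let $\psi$ be admissible. Suppose that some $x_0>0$ lies in the support of $\nu$. Take a continuous compactly supported $\phi\ge0$ that vanishes on $(-\infty,z_++x_0/2]$ and is positive at $z_++x_0$. The function $x\mapsto\mathbb E\phi(x+W)$ is bounded and continuous, vanishes near $0$, and is positive at $x_0$. By Lemma 2 and (L3),
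$$0=\int\phi\,gq\,dz=\lim_{\alpha\downarrow0}\frac1\alpha\int\phi\,q_\alpha\,dz=\int\mathbb E\phi(x+W)\,\nu(dx)>0,$$
a contradiction. Negative $x_0$ is excluded in the same way. Hence $\nu=0$ and $gq=-bq'+vq''/2$.

Since $q$ is even, the even part of $g$ is $vq''/(2q)$. The odd part only increases $\|g\|$, and it contributes to neither $R(\psi)$ nor $\langle g,T\rangle$. This gives $\Gamma=J/\sqrt{J_2}$.

For $q\propto\cos^az$, we have $q''/q=a(a-1)\tan^2z-a$ inside the support. If $a>3$, then
$$\mathbb E\tan^2W=\frac1{a-1},\qquad\mathbb E\tan^4W=\frac3{(a-1)(a-3)} .$$
Thus $J_2=2a^3/(a-3)$, and integration by parts gives $\langle q''/q,T\rangle=\int q'^2/q=a^2/(a-1)$. The stated value follows. If $a\le3$, then $J_2=\infty$, either because $q''$ is singular at the endpoints ($a=0,1$) or because $\mathbb E\tan^4W=\infty$. In that case $\Gamma_0=0$.

Finally, any nonzero code symbol puts positive probability outside the support of $q$. The KL-divergence is then infinite, so $C_{\rm KL}(\delta)=0$. ∎

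**Corollary 3.** If $a>4$, then (A2) holds with $k=2$, and Theorem 2 applies. Let $a\le4$. Take $\mu_N(dx)=x^2q(x)\mathbf 1\{|x|\le N\}\,dx$, and let $I_N=\int_{|x|\le N}x^4q\,dx$, which tends to infinity. Then $R(\psi_{\mu_N})=I_N/(2\sigma_b^2)$, and the Cauchy–Schwarz inequality gives $|\mu_N|\le\sqrt{I_N}$.

The density $q$ is even and unimodal, with $q(z/2)\le Aq(z)$. Splitting the convolution according to whether $|z-x|\ge|z|/2$, we obtain
$$(\mu_N*q)(z)\le Aq(z)\big(|\mu_N|+z^2\,\mathbf 1\{|z|\le2N\}\big).$$
Unimodality also gives $I_{2N}\le32I_N$. Hence $\psi_{\mu_N}$ is admissible, and its score $(\mu_N*q)/q-|\mu_N|$ has norm at most $A\sqrt{I_N}$. Therefore $\Gamma\ge\sqrt{I_N}/A$ for every $N$, and $C(\delta)=\infty$ by Theorem 2. ∎
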